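\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title[Guessing with complete feedback]{Guessing a riffle-shuffled deck with complete feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A deck of $n$ cards is riffle shuffled $k$ times, and a player guesses the cards one by one, seeing each after the guess. How should she play, and what will she score? Bayer and Diaconis conjectured in 1992 that she should name the top card of the longest run of unseen cards, and Liu proved this for $k=1$. We find the optimal strategy for every $k$. The conjectured rule fails whenever $k\ge2$ and $n\ge12$. Once $k\ge2\log_2n$, the best run has length $4$, followed by $5,8,9,12,13,\ldots$. We also give an asymptotic formula for the optimal score which is uniform in $k$. It shows that the conjectured rule loses a positive fraction of the score when $k=\log_2n+O(1)$, and that the player's advantage disappears after $\log_2(n\log n)$ shuffles.
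\end{abstract}

\maketitle

\section{Introduction}

What is a poorly shuffled deck worth to someone who watches the cards? One way to find out is to play a game. The cards are turned up one at a time. Before each is shown, a player who knows the starting order names a card, and she scores a point if she is right. Against a uniformly random deck her best expected score is $H_n=1+\frac12+\cdots+\frac1n$, about $4.5$ for $52$ cards. In this paper we study the game after any number of riffle shuffles.

Number the cards $1,\ldots,n$ from the top. To perform an \emph{$a$-shuffle}, give the positions of the final deck independent uniform labels $X_1,\ldots,X_n\in\{1,\ldots,a\}$. Cut the deck into $a$ consecutive packets, the $s$th having as many cards as there are labels $s$, and put the cards of packet $s$, in order, in the positions labelled $s$. The case $a=2$ is the Gilbert--Shannon--Reeds shuffle. Call the pair $(c,c+1)$ a \emph{break} if card $c+1$ ends up above card $c$. Bayer and Diaconis \cite{BD} show that $k$ riffle shuffles amount to one $2^k$-shuffle, and that an arrangement $\pi$ with $d(\pi)$ breaks has chance
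\begin{equation}\label{eq:BD}
Q_a(\pi)=\frac{p(a-1-d(\pi))}{a^n},\qquad p(x)=\frac{(x+1)\cdots(x+n)}{n!}.
\end{equation}

Suppose the player crosses each card she sees off the list $1,\ldots,n$. What is left falls into \emph{runs}, the maximal intervals of unseen cards. The \emph{longest-run rule} guesses the top (smallest) card of a longest run. Bayer and Diaconis \cite[Section 5]{BD} simulated this rule and conjectured that it is optimal. Write $R(n,a)$ for the largest possible expected score and $R_0(n,a)$ for the expected score of the longest-run rule.

The results on this problem known to us concern a single shuffle. Liu \cite{Liu} proved the conjecture for $a=2$ and found $R(n,2)=n/2+\sqrt{2n/\pi}+O(1)$. Moments and limit laws for that case are in \cite{KT,KP}, and Kuba \cite{Kuba} treats one asymmetric shuffle. We believe that \cite{Liu} also contains numerical evidence against the rule for more shuffles, and we claim no priority for the bare fact that it can fail. The game without feedback is studied by Ciucu \cite{Ciucu} and by Krityakierne and Thanatipanonda \cite{KT2}. For shelf shuffles, the corresponding conjecture of Diaconis, Fulman and Holmes \cite{DFH} was recently proved by Luo \cite{Luo}. General background is in \cite{DF,DG}.

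Our method comes from the work of Assaf, Diaconis and Soundararajan on decks with repeated cards \cite{ADS1,ADS2}. They sum over the rearrangements within each group of like cards and obtain a coefficient in a product of the series $f_L(z)=\sum_r r^Lz^r$, one factor for each group. Replacing each factor by its main term $L!/(-\log z)^{L+1}$ gives their `rule of thumb'. In the guessing game the runs play the part of the groups, and the same product appears. When two runs are compared, however, the main terms cancel exactly. The best guess is therefore decided by the terms which the rule of thumb discards, and these oscillate with the length of the run.

In Section \ref{sec:exact} we give the optimal strategy for all $n$ and $a$, and show that $R_0(n,a)<R(n,a)$ whenever $a\ge3$ and $n\ge12$. Section \ref{sec:four} reduces the strategy to a fixed ranking of the run lengths when $a\ge n^2$. In Section \ref{sec:score} we prove that, uniformly in $a$,
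\[
R(n,a)\sim\lambda+C(\lambda)\log n,\qquad\lambda=n/a,
\]
for an explicit function $C$. The longest-run rule obeys the same formula with a strictly smaller function. Section \ref{sec:ends} gives second terms for few shuffles and for many.

\section{Unseen cards as repeated cards}\label{sec:exact}

Throughout, $a\ge2$ and $\lambda=n/a$. Suppose that $m\ge1$ cards remain. The list of the $n-m$ cards already seen is the \emph{history}, and we consider only histories of positive probability. The history decides whether $(c,c+1)$ is a break unless $c$ and $c+1$ lie in the same run. Let $d_0$ be the number of breaks so decided, and put
\[
b=a-1-d_0\ge0.
\]

Let $D_L$ be the number of descents of a uniform permutation of $L$ letters, with $D_0=0$. Its generating function is $E_L(z)=A_L(z)/L!$, where $A_L$ is the Eulerian polynomial, and for $L\ge1$
\begin{equation}\label{eq:f}
f_L(z)=\sum_{r\ge1}r^Lz^r=\frac{zA_L(z)}{(1-z)^{L+1}}.
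\end{equation}
Deleting the first letter gives a coupling with $D_{L-1}\le D_L\le D_{L-1}+1$. We call
\[
\rho_L(z)=\frac{E_{L-1}(z)}{E_L(z)}=\frac{LA_{L-1}(z)}{A_L(z)}
\]
the \emph{index} of a run of length $L$.

On the integers $x\ge-n$, the polynomial $p(x)$ is nonnegative, nondecreasing, and equal to $[z^x](1-z)^{-n-1}$. A deck has at most $n-1$ breaks, so the integer arguments of $p$ below lie in this range.

\begin{theorem}\label{thm:exact}
Suppose the history leaves runs of lengths $L_1,\ldots,L_g$, and put $\Phi(z)=(1-z)^{-n-1}\prod_iE_{L_i}(z)$. The top card of a run is at least as likely to come next as any other card of that run. For a run of length $L$, its chance is
\begin{equation}\label{eq:P}
P_L=\frac1m\,\frac{\E\,p(b-W-D_{L-1})}{\E\,p(b-W-D_L)}
=\frac1m\,\frac{[z^b]\,\rho_L(z)\Phi(z)}{[z^b]\,\Phi(z)},
\end{equation}
where $W$ is the sum of the $D_{L_i}$ over the other runs, the variables in each expectation being independent. It is optimal to guess, at every turn, the top card of a run for which $[z^b]\rho_L(z)\Phi(z)$ is largest.
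\end{theorem}

\begin{proof}
The feedback does not depend on the guesses, so a strategy is optimal exactly when it always names a most likely card.

By \eqref{eq:BD}, the conditional law of the order of the unseen cards is the uniform law reweighted by $p(b-D)$, where $D$ counts the breaks inside runs. The breaks inside a run are the descents in the sequence of positions of its cards. Under the uniform law these counts are independent for different runs and distributed as the $D_{L_i}$. Under the same law, the top card of a given run comes next with chance $1/m$. Given that it does, the other cards are in uniform order, and the count for that run is distributed as $D_{L-1}$. This gives the first formula. The second follows by writing $p$ as a coefficient.

Now let $\{u,\ldots,v\}$ be a run and $u<c\le v$. In an order with $c$ next, replace the positions $(t_u,\ldots,t_v)$ of the cards of this run by
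\[
(t_c,t_u,\ldots,t_{c-1},t_{c+1},\ldots,t_v).
\]
This is a bijection onto the orders with $u$ next. Deleting $t_c$ does not raise the number of descents, and neither does putting it first, since it is the smallest entry. So the weight does not decrease.
\end{proof}

Runs of equal length have equal chances, so the way ties are broken does not affect $R_0$. Note also that $P_1=1/m$ and $P_L\ge1/m$. The first assertion below is Liu's theorem \cite{Liu}.

\begin{corollary}\label{cor:fail}
The longest-run rule is optimal for $a=2$. It is not optimal for any $a\ge3$ and $n\ge12$.
\end{corollary}

\begin{proof}
If $b=0$ then $P_L=L/m$. When $a=2$ the only other case is $d_0=0$, and then there is just one run.

Let $a\ge3$. Suppose the cards seen are $L+1,\ldots,L+j$, where $j=n-2L-1\ge1$. This leaves runs of lengths $L$ and $L+1$. By choosing the order of the seen cards we can give $d_0$ any value from $1$ to $j$, and the history has positive probability if $d_0\le a-1$. By \eqref{eq:P}, $P_L-P_{L+1}$ has the sign of
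\begin{equation}\label{eq:two}
[z^b]\,\frac{LA_{L-1}(z)A_{L+1}(z)-(L+1)A_L(z)^2}{(1-z)^{n+1}}.
\end{equation}
It suffices to make this positive.

If $a\ge n/4+1$, take $L=4$ and $d_0=1$, so that $b=a-2\ge(n-4)/4$. We have
\[
4A_3A_5-5A_4^2=(1-z)^4(-1+6z-z^2).
\]
Thus \eqref{eq:two} equals $6q(b-1)-q(b)-q(b-2)$, where $q(x)=\binom{n-4+x}{n-4}$. This is positive, since $q(b)\le5q(b-1)$ and $q(b-2)<q(b-1)$.

If $a<n/4+1$, take $d_0=a-2$, so that $b=1$. Since $A_L(z)=1+(2^L-L-1)z+\cdots$, the coefficient \eqref{eq:two} equals $2^{L-1}(L-4)-j$. We therefore need
\[
a-2\le j<2^{L-1}(L-4).
\]
This holds with $L=5$ for $12\le n\le26$, and with $L=\lfloor n/4\rfloor$ for $n\ge27$.
\end{proof}

\begin{remark}
In the last example, for $n\ge27$, we may also take $d_0=a-1$. Then $b=0$ and the longer run is better. So for $n\ge27$ and $3\le a<n/4+1$, no rule that looks only at the run lengths is optimal.
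\end{remark}

\section{Four is the best length}\label{sec:four}

When there have been many shuffles, the dependence on $b$ disappears and a ranking of lengths emerges. To find it we need the rule of thumb together with all its correction terms. Differentiating the partial fraction expansion of $1/(e^\theta-1)$ gives the classical formula
\[
f_L(e^{-\theta})=L!\sum_{k\in\mathbb Z}(\theta+2\pi ik)^{-L-1}\qquad(L\ge1,\ \theta>0).
\]
Define
\[
u(\theta)=\frac{1-e^{-\theta}}{\theta},\qquad
S_M(\theta)=\sum_{k\in\mathbb Z}\Big(\frac{\theta}{\theta+2\pi ik}\Big)^{M}\quad(M\ge2).
\]
Then \eqref{eq:f} gives
\begin{equation}\label{eq:ES}
E_L(e^{-\theta})=e^{\theta}u^{L+1}S_{L+1}\quad(L\ge1),\qquad
\rho_L(e^{-\theta})=\frac{S_L}{u\,S_{L+1}}\quad(L\ge2).
\end{equation}
The rule of thumb keeps only the term $k=0$. It replaces each $S_M$ by $1$, and so gives all runs of length at least two the same index.

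The remaining terms are easy to expand. Put $c_j=\sum_{k\ne0}(2\pi ik)^{-j}$. This is $0$ for odd $j$ and $2(-1)^{j/2}\zeta(j)/(2\pi)^j$ for even $j$. The binomial theorem and Pascal's rule give, near $\theta=0$,
\begin{align}
S_M&=1+(-1)^M\sum_{j\ge M}\binom{j-1}{M-1}c_j\theta^j,\label{eq:S}\\
G_M:=S_M-S_{M+1}&=(-1)^M\sum_{j\ge M}\binom jMc_j\theta^j.\label{eq:G}
\end{align}
The lowest term of $G_M$ has degree $2\lceil M/2\rceil$. It is positive exactly when $M\equiv0$ or $1\pmod4$.

\begin{theorem}\label{thm:four}
Let $a\ge n^2$ and $\mathcal G=\{4,5,8,9,12,13,\ldots\}$. Suppose a history leaves runs of lengths $L<L'$. Then $P_L>P_{L'}$ if $L\in\mathcal G$, and $P_L<P_{L'}$ otherwise. Thus the lengths are ranked
\[
4\succ5\succ8\succ9\succ12\succ13\succ\cdots\succ11\succ10\succ7\succ6\succ3\succ2\succ1.
\]
The optimal guess is the top card of a shortest run with length in $\mathcal G$, or of a longest run if there is none.
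\end{theorem}

\begin{proof}
Here $p$ is strictly increasing on the relevant range, so $P_{L'}>1/m=P_1$. Assume $L\ge2$. The two runs are separated by a seen card, so $L+L'+1\le n$. In particular $n\ge6$ and $L'\le n-3$.

Let $W'$ be the sum of the $D_{L_i}$ over the other runs. By \eqref{eq:P}, $P_L-P_{L'}$ is a positive multiple of
\begin{equation}\label{eq:diff}
\E\,p(b-W'-D_{L-1}-D_{L'})-\E\,p(b-W'-D_L-D_{L'-1}).
\end{equation}
Formal power series in $\partial=d/dx$ act on polynomials. In this action $e^{-d\partial}$ replaces $x$ by $x-d$, and $u(\partial)$ averages over $[x-1,x]$. By \eqref{eq:ES},
\[
(E_{L-1}E_{L'}-E_LE_{L'-1})(e^{-\theta})=e^{2\theta}u^{L+L'+1}F(\theta),
\]
where
\[
F=G_LS_{L'+1}-G_{L'}S_{L+1}.
\]
So \eqref{eq:diff} is the expected value of $F(\partial)p$ at the point
\[
x=b+2-W'-U_1-\cdots-U_{L+L'+1},
\]
with the $U_i$ independent and uniform on $[0,1]$. Counting pairs $(c,c+1)$ gives $d_0+W'+(L-1)+(L'-1)\le n-1$, whence $x+1\ge a-n$.

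Put $\eta=1/(n-1)$. Every derivative of $p$ has only real zeros, all at most $-1$. Since $a\ge n^2$, it follows that at our point $x$
\begin{equation}\label{eq:der}
0\le p^{(j+1)}(x)\le\frac{n}{x+1}\,p^{(j)}(x)\le\eta\,p^{(j)}(x)\qquad(j\ge0).
\end{equation}

Give power series the submultiplicative norm $\|\sum a_j\theta^j\|=\sum|a_j|\eta^j$. Put $v=\eta/2\pi$, so that $|c_j|\eta^j=2\zeta(j)v^j$ for even $j$. Let $g_M$ be the norm of the lowest term of $G_M$. We make three estimates.

First, for $M\le n-3$, the norms of successive nonzero terms of \eqref{eq:G} have ratio at most $\frac12(M+1)(M+2)v^2\le1/(8\pi^2)$. Hence $\|G_M\|\le1.02\,g_M$.

Second, for $M\ge3$, \eqref{eq:S} gives $\|S_M-1\|\le2\zeta(2)(v/(1-v))^M<0.01$.

Third, $g_{L'}\le g_L/4$. Indeed, if the two lowest terms have the same degree, then $L$ is odd, $L'=L+1$ and $g_L=(L+1)g_{L'}$. Otherwise $g_{L'}\le(L'+1)v^2g_L$.

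Let $\gamma\theta^s$ be the lowest term of $G_L$. Then $F_1=F-\gamma\theta^s$ has no terms of degree below $s$, and
\[
\|F_1\|\le(1.02\cdot1.01-1)g_L+\tfrac14\cdot1.02\cdot1.01\,g_L<\tfrac12|\gamma|\eta^s.
\]
By \eqref{eq:der}, $|F_1(\partial)p(x)|\le\frac12|\gamma|p^{(s)}(x)$. Also $p^{(s)}(x)>0$, because $s\le L+1\le n$. So $F(\partial)p(x)$ has the sign of $\gamma$, which is positive exactly when $L\in\mathcal G$.
\end{proof}

For $52$ cards, Theorem \ref{thm:four} applies from twelve shuffles on.

\section{The expected score in the general case}\label{sec:score}

We shall see that $mP_L$ is typically close to $\rho_L(e^{-\lambda})$, and that the longest run has length $L$ while $m$ lies between $n^{1-1/L}$ and $n^{1-1/(L+1)}$. This suggests the functions
\[
C(\lambda)=\sum_{L\ge1}\frac{\max_{j\le L}\rho_j(e^{-\lambda})}{L(L+1)},\qquad
C_0(\lambda)=\sum_{L\ge1}\frac{\rho_L(e^{-\lambda})}{L(L+1)}.
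\]

\begin{proposition}\label{prop:C}
The functions $C$ and $C_0$ are continuous on $(0,\infty)$. Both tend to $1$ as $\lambda\to0$, and both are asymptotic to $\log\lambda$ as $\lambda\to\infty$. Moreover $C_0(\lambda)<C(\lambda)$ for every $\lambda>0$.
\end{proposition}

\begin{proof}
Put $z=e^{-\lambda}$. The coupling of $D_{L-1}$ with $D_L$ gives $1\le\rho_L\le e^\lambda$. This proves continuity and the limit at $0$.

By \eqref{eq:f}, $A_L(z)\le\sum_{d\ge0}(d+1)^Lz^d\le\sum_{d\ge0}(2^Lz)^d$, so
\begin{equation}\label{eq:A}
1/A_L(z)\ge1-2^Lz.
\end{equation}
As $1\le A_{L-1}\le A_L$, we get $L(1-2^Lz)\le\rho_L\le L$. For $L\ge2$ we also have $\rho_L=\E(L/r)/(1-z)$, where $r\ge1$ is random with weights proportional to $r^Lz^r$. Now $\E\,2^{L/r}\le\E(1+1/r)^L\le1/z$, so Jensen's inequality gives $\rho_L\le\lambda/((1-z)\log2)$. For large $\lambda$, then, $\rho_L\le\min(L,2\lambda)$ for all $L$, and $\rho_L=(1-o(1))L$ for $L\le\lambda$. This gives the behavior at infinity.

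If $C_0(\lambda)=C(\lambda)$, then $\rho_L$ is nondecreasing in $L$. The numbers $S_L=S_L(\lambda)$ are positive and tend to $1$. By \eqref{eq:ES} the ratios $S_L/S_{L+1}$ are nondecreasing with limit $1$, so $S_L\le S_{L+1}\le\cdots\le1$. But if $\lambda/(\lambda+2\pi i)=te^{i\alpha}$, then
\[
S_L-1=2t^L(\cos L\alpha+o(1)),
\]
which is positive for infinitely many $L$. This is a contradiction.
\end{proof}

\begin{table}[ht]
\centering
\caption{The index $\rho_L(e^{-\lambda})$ for $k$ shuffles of $52$ cards.}\label{tab:index}
\small
\begin{tabular}{c|ccccccccc|c}
\hline
$L$&2&3&4&5&6&7&8&9&10&$\infty$\\\hline
$k=3$&1.997&2.987&3.959&4.891&5.740&6.428&6.853&\textbf{6.952}&6.792&6.510\\
$k=4$&1.925&2.694&3.206&3.422&\textbf{3.437}&3.397&3.376&3.376&3.380&3.381\\
$k=5$&1.671&1.966&\textbf{2.029}&2.027&2.024&2.023&2.023&2.023&2.023&2.023\\\hline
\end{tabular}
\end{table}

\noindent\textit{Remarks on Table \ref{tab:index}.}
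Here $\lambda=52/2^k$, and $\rho_1=1$ is omitted. The last column is the rule of thumb value $\lambda/(1-e^{-\lambda})$. In each row the index rises, overshoots this value, and falls back. Informally, a long run is promising only as long as it probably comes from a single packet. The table is not used in the proofs.

\begin{theorem}\label{thm:score}
As $n\to\infty$, uniformly over all $a\ge2$,
\begin{align*}
R(n,a)&=(1+o(1))\big(\lambda+C(\lambda)\log n\big),\\
R_0(n,a)&=(1+o(1))\big(\lambda+C_0(\lambda)\log n\big).
\end{align*}
Thus $R_0/R\to1$ if $\lambda\to0$ or $\lambda\to\infty$, while $R_0/R\to C_0(\lambda_0)/C(\lambda_0)<1$ if $\lambda\to\lambda_0\in(0,\infty)$. In the last case it is asymptotically optimal to guess the top card of a run with the largest index $\rho_L(e^{-\lambda})$.
\end{theorem}

The proof needs three lemmas. Write $\ell=\log n$. When $m$ cards remain, let $Y_s$ be the number of unseen cards in packet $s$. The vector $(Y_s)$ counts the last $m$ labels, so it is multinomial and independent of the first $n-m$ labels.

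For a given strategy, let $Y^*=Y_s$ if the guess is the first unseen card of packet $s$, and let $Y^*=0$ if there is no such packet. The first $n-m$ labels and $(Y_s)$ determine the history. Given them, the next label is $s$ with chance $Y_s/m$. So for any event $B$ determined by the history,
\begin{equation}\label{eq:Y}
\Prob(\text{the guess is correct},\ B)=\E(Y^*1_B)/m.
\end{equation}

We use two standard inequalities \cite{BLM}. If changing any one of $n$ independent variables changes a function $T$ of them by at most $\delta$, then $\operatorname{Var}T\le n\delta^2$ and $\Prob(T\le\E T-t)\le e^{-2t^2/(n\delta^2)}$.

The first lemma compares $P_L$ with the index.

\begin{lemma}\label{lem:z}
Put $z_+=b/(n+b)$ and $z_-=\max(z_+-m/n,0)$. Then
\begin{equation}\label{eq:sand}
L(1-2^Lz_+)\le\frac{E_{L-1}(z_-)}{E_L(z_+)}\le mP_L\le\frac{E_{L-1}(z_+)}{E_L(z_-)}.
\end{equation}
Moreover $\E|z_+-(1-1/a)^n|\le n^{-1/2}+m/n$. If $\lambda\ge1$ and $m\le n/2$, then $\E z_+\le2e^{-\lambda/2}$.
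\end{lemma}

\begin{proof}
For integers $x\ge0$ we have $p(x-1)=\frac{x}{n+x}p(x)$, and both values vanish for $-n<x<0$. Hence $w(d)=\E\,p(b-W-d)$ satisfies
\[
z_-^d\,w(0)\le w(d)\le z_+^d\,w(0)\qquad(0\le d<L),
\]
and $w(0)>0$. With \eqref{eq:P} this gives the last two inequalities in \eqref{eq:sand}. The first follows from \eqref{eq:A} and $A_{L-1}\ge1$.

Let $d=d(\pi)$ and $Z=(a-1-d)/(n+a-1-d)$. Since $Q_{a-1}$ has total mass one,
\[
\E Z=a^{-n}\sum_\pi p(a-2-d(\pi))=(1-1/a)^n.
\]
Now $d$ counts the descents in the list of positions of cards $1,\ldots,n$. Changing one label moves one entry of this list. Deleting an entry removes zero or one descent, so $d$ changes by at most $1$ and $Z$ by at most $1/n$. Thus $\operatorname{Var}Z\le1/n$. Also
\[
0\le z_+-Z\le(d-d_0)/n\le m/n,
\]
which proves the second claim.

Finally, if $(c,c+1)$ is a break inside a run, then $c+1$ is the first card of a packet with no seen cards. So $\E(d-d_0)\le ae^{-(n-m)/a}$. Under the stated conditions this gives $\E z_+\le e^{-\lambda}+e^{-\lambda/2}/\lambda\le2e^{-\lambda/2}$.
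\end{proof}

The second lemma says which lengths are available.

\begin{lemma}\label{lem:runs}
Fix $\varepsilon\in(0,1)$. Suppose $\lambda\le\ell^2$ and $m=ne^{-x}$ with $x\ge(\log\ell)^2$. With probability $1-o(1)$, uniformly in $a$ and $m$, all runs are shorter than $(1+\varepsilon)\ell/x$, and every length $L\le(1-\varepsilon)\ell/x$ occurs.
\end{lemma}

\begin{proof}
Group the packets into \emph{cells} of consecutive packets, starting a cell at packet $1$ and at each packet with a seen card. There are at most $n$ cells, and the runs are exactly the nonempty sets of unseen cards in the cells. Given the first $n-m$ labels, the last $m$ labels fall independently into the cells, with probabilities $q_i$ proportional to their widths.

Divide the packets into consecutive blocks of $w=\lceil4\ell a/n\rceil$, with fewer than $w$ left over. There are at most $n$ blocks, and each lacks a seen card with chance at most $n^{-2}$. So, except with chance $1/n$, all cells have width at most $2w$, and
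\[
q:=\max_iq_i\le(8\ell+2\lambda)/n\le\ell^3/n.
\]
Condition on first $n-m$ labels for which this holds.

The chance of a run of length at least $L$ is at most
\[
m^Lq^{L-1}\le\exp\big(\ell-L(x-3\log\ell)\big).
\]
This tends to zero for $L\ge(1+\varepsilon)\ell/x$.

Next let $1\le L\le(1-\varepsilon)\ell/x$, so that $L\le\ell$ and $m\ge n^\varepsilon$. Let $K$ count the runs of length $L$. We have $mq\le\ell^3e^{-x}=o(1/\ell)$, and $\sum_iq_i^L\ge n^{1-L}$ by convexity. For large $n$, therefore,
\[
\E K\ge(1-q)^m\binom mL\sum_iq_i^L\ge(1-q)^m\,e^{\ell-Lx-L\log L}\ge n^{\varepsilon/2}.
\]
Also
\[
\E K(K-1)\le\Big(\binom mL\sum_iq_i^L\Big)^2\le(1-q)^{-2m}(\E K)^2.
\]
Chebyshev's inequality gives $\Prob(K=0)\le n^{-\varepsilon/2}+O(mq)=o(1/\ell)$. Now sum over $L$.
\end{proof}

The third lemma shows that the player cannot locate the unusually large packets.

\begin{lemma}\label{lem:split}
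If $\lambda\le\ell/\log\ell$, then $\E(Y^*)^2=O((\lambda+1)^2)$, uniformly in $m$ and in the strategy.
\end{lemma}

\begin{proof}
We may take the strategy to be deterministic. Let $N$ be the number of empty packets. We claim that
\begin{equation}\label{eq:split}
\E\big[N(2^{Y^*}-1)\big]\le a.
\end{equation}
Consider triples $(X,e,J)$ as follows. The first entry is a labelling with $Y^*\ge1$, whose guess $c$ lies in packet $s$. The second is an unused label. The third is a nonempty subset of the $Y^*$ unseen positions labelled $s$. From such a triple form a labelling $X'$: discard $e$, create a new label immediately after $s$, give it to the unseen positions labelled $s$ outside $J$, and renumber the labels in order.

The card in position $i$ is the rank of $(X_i,i)$ in lexicographic order. This rank is unchanged for every seen position. So $X'$ has the same history as $X$, and hence the same guess $c$. As $J$ is nonempty, $c$ lies in the first of the two packets into which packet $s$ was split. Thus $X'$ tells us which two packets to merge, and $(X',e)$ determines the triple. There are therefore at most $a\cdot a^n$ triples, which is \eqref{eq:split}.

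For large $n$ we have $\E N=a(1-1/a)^n\ge ae^{-\lambda}/2\ge n^{1-o(1)}$. Changing a label changes $N$ by at most $1$, so $N\ge ae^{-\lambda}/4$ except with chance $e^{-\sqrt n}$. By \eqref{eq:split},
\[
\Prob(Y^*\ge y)\le8e^\lambda2^{-y}+e^{-\sqrt n}\qquad(y\ge1).
\]
Since $Y^*\le n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:score}]
By passing to subsequences we may assume that $\lambda$ tends to $0$, to a limit in $(0,\infty)$, or to $\infty$. Proposition \ref{prop:C} describes the right sides in each case.

\smallskip
\emph{The case $\lambda\to0$.} The coupling of $D_{L-1}$ with $D_L$ gives $1\le mP_L\le a/(a-n)$. So both scores are asymptotic to $H_n$.

\smallskip
\emph{The case $\lambda\to\lambda_0\in(0,\infty)$.} Fix $L_0$ and a small $\delta>0$. Suppose that, for some $L\le L_0$,
\begin{equation}\label{eq:range}
\frac1{L+1}+\delta\le\frac{\log(n/m)}{\ell}\le\frac1L-\delta.
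\end{equation}
By Lemma \ref{lem:runs}, the set of run lengths is $\{1,\ldots,L\}$ with probability $1-o(1)$. By Lemma \ref{lem:z}, with probability $1-o(1)$ we also have $mP_j=\rho_j(e^{-\lambda_0})+o(1)$ for $j\le L$. The exceptional histories contribute $o(1/m)$ to the chance of success, by \eqref{eq:Y}, Lemma \ref{lem:split} and the Cauchy--Schwarz inequality.

So, uniformly over \eqref{eq:range}, $m$ times the chance of success tends to $\max_{j\le L}\rho_j(e^{-\lambda_0})$ for the optimal rule and for the largest-index rule. It tends to $\rho_L(e^{-\lambda_0})$ for the longest-run rule. The sum of $1/m$ over \eqref{eq:range} is
\[
\Big(\frac1{L(L+1)}-2\delta\Big)\ell+O(1).
\]
By Lemma \ref{lem:split}, all other $m$ together contribute $O((1/L_0+\delta L_0)\ell+1)$. Divide by $\ell$, and let $n\to\infty$, $\delta\to0$ and $L_0\to\infty$, in that order.

\smallskip
\emph{The case $\lambda\to\infty$, upper bound.} We show that $R\le(1+o(1))(\lambda+\ell\log\lambda)$. Let $M(m)=\E\max_sY_s$. By \eqref{eq:Y} the chance of success is at most $M(m)/m$. Put $y=m/a$. For $t>0$, Jensen's inequality gives $e^{tM(m)}\le a\exp(y(e^t-1))$, so
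\[
M(m)\le\big(\ell+y(e^t-1)\big)/t.
\]
Taking $t=\log(1/y)$, $t=\log(\ell/y)$ and $t=\sqrt{\ell/(ey)}$ in turn, we find
\begin{equation}\label{eq:M}
M(m)\le\begin{cases}
(\ell+1)/\log(1/y),&y\le1/e,\\
2\ell/\log(\ell/y),&1/e<y\le\ell/e,\\
y+3\sqrt{\ell y},&y>\ell/e.
\end{cases}
\end{equation}
Comparison with an integral gives, for $1\le\tau\le\ell$,
\begin{equation}\label{eq:tau}
\sum_{m\le ae^{-\tau}}\frac{M(m)}m\le(\ell+1)\big(1+\log(\ell/\tau)\big).
\end{equation}

If $\lambda\le\ell/\log\ell$, take $\tau=\ell/\lambda$. By Lemma \ref{lem:split} the remaining turns contribute $O(\lambda(1+\tau+\log\lambda))=O(\ell)$. Hence $R\le\ell\log\lambda+O(\ell)$.

If $\lambda>\ell/\log\ell$, take $\tau=1$. The second range in \eqref{eq:M} contributes $O(\ell\log\log\ell)$, and the third at most $\lambda+6\sqrt{\ell\lambda}$. Hence
\[
R\le\lambda+\ell\log\ell+O\big(\ell\log\log\ell+\sqrt{\ell\lambda}\big).
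\]
This suffices, because $\log\ell\le\log\lambda+\log\log\ell$ and the error term is $o(\lambda+\ell\log\lambda)$.

\smallskip
\emph{The case $\lambda\to\infty$, lower bound.} It remains to show that $R_0\ge(1-o(1))(\lambda+\ell\log\lambda)$. If $n-m\ge2a\ell$, then with chance at least $1-1/n$ every packet has a seen card. In that event each run lies in one packet, and the longest-run rule has $Y^*=\max_sY_s\ge m/a$. So the turns with $m>a$ contribute at least $\lambda-O(\ell)$. If $\lambda\ge\ell(\log\ell)^2$, then $\ell\log\lambda=o(\lambda)$ and we are done.

Otherwise put $x_1=\max((\log\ell)^2,4\ell/\lambda)$, and consider $m=ne^{-x}$ with $x\ge x_1$. These $m$ are at most $a$. Fix $\varepsilon\in(0,1)$. By Lemma \ref{lem:runs}, with probability $1-o(1)$ the longest run has a length $L$ with
\[
(1-\varepsilon)\ell/x-1\le L\le\lambda/2.
\]
By Lemma \ref{lem:z} and Markov's inequality, $z_+\le e^{-2\lambda/5}$ with probability $1-o(1)$. When both events hold, $2^Lz_+=o(1)$, and \eqref{eq:sand} gives $mP_L\ge(1-o(1))L$. Summing over these $m$ gives at least
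\[
(1-\varepsilon-o(1))\,\ell\log(\ell/x_1)-O(\ell).
\]
Finally $\log(\ell/x_1)\sim\log\lambda$, since $\lambda<\ell(\log\ell)^2$. Let $\varepsilon\to0$.
\end{proof}

\section{Few shuffles and many}\label{sec:ends}

At the two ends of the scale the longest-run rule is nearly optimal, and we can give a second term for the score. Consider first a fixed number of shuffles. Let $\mu_a$ be the expected maximum of $a$ independent standard normal variables.

\begin{proposition}\label{prop:few}
With $M(m)$ as above and $T=\sum_{m\le n}M(m)/m$,
\[
T-a^2\le R_0(n,a)\le R(n,a)\le T.
\]
For fixed $a$, both scores equal $n/a+2\mu_a\sqrt{n/a}+o(\sqrt n)$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:Y}. The longest-run rule has $Y^*=\max_sY_s$ once every packet has a seen card. After $j$ cards this fails with chance at most $a(1-1/a)^j$, and these bounds sum to $a^2$.

By the central limit theorem, the vector $(Y_s-m/a)/\sqrt{m/a}$ converges in law to a standard normal vector with its average subtracted from each coordinate. Its second moments are bounded, so $M(m)=m/a+\mu_a\sqrt{m/a}+o(\sqrt m)$. Divide by $m$ and sum.
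\end{proof}

As $\mu_2=1/\sqrt\pi$, the case $a=2$ agrees with Liu's formula. At the other end we ask when the player stops profiting from her knowledge of the starting order.

\begin{theorem}\label{thm:many}
If $n\to\infty$ and $a/n\to\infty$, then
\[
R(n,a)-H_n\sim R_0(n,a)-H_n\sim\frac{n\log n}{4a}.
\]
\end{theorem}

\begin{proof}
We first show that, uniformly over all histories and all $L\ge2$,
\begin{equation}\label{eq:half}
mP_L=1+\lambda/2+O(\lambda^2).
\end{equation}
The arguments $x$ of $p$ in \eqref{eq:P} lie between $a-n$ and $a$. In this range
\[
1-\frac{p(x-1)}{p(x)}=\frac n{n+x}=\lambda(1+O(\lambda)).
\]
Realize $D_L$, $D_{L-1}$ and $D_{L-2}$ as the numbers of descents in $(U_1,\ldots,U_L)$, $(U_2,\ldots,U_L)$ and $(U_3,\ldots,U_L)$, for independent uniform variables $U_i$. Then $\xi=D_L-D_{L-1}$ is the indicator of $U_1>U_2$. It has mean $\frac12$ and is independent of $D_{L-2}$ and $W$. Therefore
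\begin{align*}
\E\,p(b-W-D_{L-1})-\E\,p(b-W-D_L)
&=\lambda(1+O(\lambda))\,\E\big[\xi\,p(b-W-D_{L-2})\big]\\
&=\tfrac12\lambda(1+O(\lambda))\,\E\,p(b-W-D_L),
\end{align*}
which proves \eqref{eq:half}.

Since $P_1=1/m$, both scores equal
\[
H_n+\frac\lambda2(1+O(\lambda))\sum_{m=1}^n\frac{\Prob(\text{some run has length at least }2)}{m}.
\]
Fix a small $\delta>0$. By Lemma \ref{lem:runs}, the probability here tends to $0$ uniformly for $m\le n^{1/2-\delta}$, and to $1$ uniformly for $n^{1/2+\delta}\le m\le n^{1-\delta}$. So the sum is $(\frac12+o(1))\log n$.
\end{proof}

After $k=\log_2(n\log n)+c$ shuffles, with $c$ bounded, the advantage $R-H_n$ is thus $2^{-c}/4+o(1)$. For comparison, $\frac32\log_2n$ shuffles are needed to make the total variation distance small \cite{BD}. The guessing game therefore becomes fair while the deck is still far from uniform.

\begin{thebibliography}{99}

\bibitem{ADS1}
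S.~Assaf, P.~Diaconis, and K.~Soundararajan.
Riffle shuffles of a deck with repeated cards.
arXiv:0905.4698, 2009.

\bibitem{ADS2}
S.~Assaf, P.~Diaconis, and K.~Soundararajan.
A rule of thumb for riffle shuffling.
\emph{Ann. Appl. Probab.}, 21(3):843--875, 2011.

\bibitem{BD}
D.~Bayer and P.~Diaconis.
Trailing the dovetail shuffle to its lair.
\emph{Ann. Appl. Probab.}, 2(2):294--313, 1992.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities}.
Oxford University Press, 2013.

\bibitem{Ciucu}
M.~Ciucu.
No-feedback card guessing for dovetail shuffles.
\emph{Ann. Appl. Probab.}, 8(4):1251--1269, 1998.

\bibitem{DF}
P.~Diaconis and J.~Fulman.
\emph{The Mathematics of Shuffling Cards}.
American Mathematical Society, 2023.

\bibitem{DFH}
P.~Diaconis, J.~Fulman, and S.~Holmes.
Analysis of casino shelf shuffling machines.
\emph{Ann. Appl. Probab.}, 23(4):1692--1720, 2013.

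\bibitem{DG}
P.~Diaconis and R.~Graham.
The analysis of sequential experiments with feedback to subjects.
\emph{Ann. Statist.}, 9(1):3--23, 1981.

\bibitem{KT}
T.~Krityakierne and T.~A. Thanatipanonda.
The card guessing game: a generating function approach.
\emph{J. Symbolic Comput.}, 115:1--17, 2023.

\bibitem{KT2}
T.~Krityakierne and T.~A. Thanatipanonda.
Optimal no-feedback card guessing after a fixed number of riffle shuffles.
arXiv:2611.04339, 2026.

\bibitem{Kuba}
M.~Kuba.
Card guessing after an asymmetric riffle shuffle.
arXiv:2601.16607, 2026.

\bibitem{KP}
M.~Kuba and A.~Panholzer.
On card guessing games: limit law for one-time riffle shuffle.
\emph{Electron. J. Combin.}, 32, 2025.

\bibitem{Liu}
P.~Liu.
On card guessing game with one time riffle shuffle and complete feedback.
\emph{Discrete Appl. Math.}, 288:270--278, 2021.

\bibitem{Luo}
C.~Luo.
Optimal complete-feedback card guessing under nonincreasing valley weights: a proof of the Diaconis--Fulman--Holmes shelf-shuffling conjecture.
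arXiv:2609.25063, 2026.

\end{thebibliography}

\end{document}
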